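\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lmm}[Thrm]{Lemma}
\newtheorem{Dfnt}[Thrm]{Definition}
\newtheorem{Prps}[Thrm]{Proposition}
\newtheorem{Crll}[Thrm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NB}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{Prf}[1][Proof]{\par\smallskip #1.\par\nopagebreak\noindent\ignorespaces}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{The sharp vanishing order of the Levi determinant.\\ Examples and applications.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

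\tableofcontents

\begin{abstract}
Let $M$ be a smooth pseudoconvex hypersurface in $\C^n$, of finite D'Angelo type $t$ at a point $p$. We prove that, along some arc of $M$ issuing from $p$, the smallest eigenvalue of the Levi form is at least $c|x-p|^{t-2}$. Hence the Levi determinant vanishes at $p$ to order at most $(n-1)(t-2)$. This bound is attained for every $n$ and every even $t$, and it replaces the earlier bound $(\lceil t\rceil-2)^{n-1}$. We also get the optimal bound for each $q$-type and each rank of the Levi form.

As an application, the weakly pseudoconvex points of a bounded pseudoconvex domain of finite type form a set of finite $(2n-2)$-dimensional Hausdorff measure and of Minkowski dimension at most $2n-2$. These results are sharp quantitative forms of two conjectures of Fassina, Pan and Zhang.
\end{abstract}

\section{Introduction.}

This paper determines how fast the Levi form of a pseudoconvex hypersurface can degenerate near a point of finite type. The type is read on holomorphic curves through the point, while the vanishing order of the Levi determinant is read at generic nearby points. We want the best inequality between these two invariants.

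In all that follows $M=\{r=0\}$ is a $\mathcal C^\infty$ real hypersurface in $\C^n$, $n\ge2$, which is pseudoconvex. So the eigenvalues of $\partial\bar\partial r$ on the complex tangent space satisfy
\[
0\le\lambda_1(x)\le\dots\le\lambda_{n-1}(x),\qquad x\in M.
\]
The \textbf{Levi determinant} is $\D:=\lambda_1\cdots\lambda_{n-1}$. For $1\le q\le n-1$, let $\D_q$ be the elementary symmetric function of degree $n-q$ of the $\lambda_j$, so that $\D_1=\D$. It is a smooth function on $M$, comparable to $\lambda_q\cdots\lambda_{n-1}$ and to the norm of the form
\[
\partial r\wedge\bar\partial r\wedge(\partial\bar\partial r)^{n-q},
\]
whose coefficients start Kohn's algorithm for $(0,q)$ forms \cite{Kohn79}. We write $\ord$ for the order of vanishing. A \emph{curve} through a point is a non-constant holomorphic germ on $(\C,0)$ sending $0$ to that point.

\begin{Dfnt}[D'Angelo \cite{DA82}]
For a complex affine subspace $H$ through $p\in M$, set
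\[
\Delta(H,p):=\sup_\gamma\frac{\ord(r\circ\gamma)}{\ord(\gamma-p)},
\]
where $\gamma$ runs over the curves in $H$ through $p$. The \textbf{$q$-type} $\Delta_q(p)$ is the infimum of $\Delta(H,p)$ over the $H$ of dimension $n-q+1$. The \textbf{type} is $\Delta_1(p)=\Delta(\C^n,p)$.
\end{Dfnt}

In $\C^2$ the link between $\D$ and the type goes back to Kohn \cite{Kohn72}: at a point of type $t$, exactly $t-2$ complex tangential derivatives of $\D$ are needed to get a non-zero value. In higher dimension, Siu \cite{Siu} gave an effective bound when $r=\re w+\sum|f_j(z)|^2$ with $f_j$ holomorphic. Amar \cite{Amar} treated the non-flatness of $\D$ for convex and for locally diagonalizable domains, and used it to bound the Minkowski dimension of slices of the weakly pseudoconvex set. The closest result to ours is the bound
\begin{equation}\label{nic}
(\lceil\Delta_q(p)\rceil-2)^{n-q}
\end{equation}
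given by Nicoara \cite{Nic} for the vanishing order of the form above, with no pseudoconvexity assumption.

Recently Fassina, Pan and Zhang \cite{FPZ} conjectured that, for a smoothly bounded pseudoconvex domain of finite type in $\C^n$, $n\ge3$, the weakly pseudoconvex points have surface measure zero (their Conjecture~1) and $\D$ is nowhere flat (their Conjecture~2). They list both as open. We note that the second is contained in the statement of \cite{Nic}, and that the first can also be extracted from Catlin's stratification \cite{Cat}. Our proofs use neither of these papers, and what is new here is the optimal estimates.

The main result concerns a single eigenvalue.

\begin{Thrm}\label{thmA}
Let $H$ be a complex affine subspace of dimension $n-q+1$ through $p\in M$, with $t:=\Delta(H,p)<\infty$. There are $c>0$ and a smooth arc $x:[0,\epsilon_0)\to M$, equal to $p$ only at $\epsilon=0$, such that
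\[
\lambda_q(x(\epsilon))\ge c\,|x(\epsilon)-p|^{\,t-2},\qquad 0<\epsilon<\epsilon_0.
\]
In particular this holds for $\lambda_1$ with $t$ the type of $p$.
\end{Thrm}

It turns the power in (\ref{nic}) into a product.

\begin{Thrm}\label{thmB}
Suppose that $\Delta_q(p)<\infty$ and that the Levi form has rank $\ell\le n-q$ at $p$. Then
\[
\ord_p\D_q\le(n-q-\ell)\,(\Delta_q(p)-2).
\]
For all $n$, $q$, $\ell<n-q$ and every even $t\ge4$, equality holds for some $M$ with $\Delta_q(p)=t$.
\end{Thrm}

For instance, at a point of type $6$ in $\C^{11}$ the bound (\ref{nic}) is $4^{10}$ and the optimal bound is $40$. For $q=1$ we can add two complements, the first of which extends Kohn's result.

\begin{Thrm}\label{thmC}
Let $p$ be a point of type $t<\infty$ where the Levi form has rank $\ell$.

(i) There are smooth sections $X_1,\dots,X_\nu$ of $T^{1,0}M\oplus T^{0,1}M$ near $p$, with $0\le\nu\le(n-1-\ell)(t-2)$, such that $X_1\cdots X_\nu\D(p)\ne0$.

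(ii) If $\ord_p\D=(n-1)(t-2)$, then $t$ equals the Bloom--Graham type of $p$.
\end{Thrm}

As an application we get the size of the set of weakly pseudoconvex points.

\begin{Crll}\label{corW}
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain, of type at most $t$ at every boundary point, and let $W:=\{x\in\partial\Omega:\D(x)=0\}$. Then

(i) the Hausdorff measure $\mathcal H^{2n-2}(W)$ is finite;

(ii) the upper Minkowski dimension of $W$ is at most $2n-2$;

(iii) $\D^{-\delta}$ is integrable on $\partial\Omega$ for every $\delta>0$ with $\delta(n-1)(t-2)<1$.
\end{Crll}

Here is an outline of the proof of Theorem~\ref{thmA}, for $q=1$ and $r=\re w+P(z)$ with $P$ a polynomial without pure terms. The lowest homogeneous part of $P$ may have an identically degenerate complex Hessian, so we look for a better way of rescaling $P$.

$\bullet$ After enough blow-ups, the order of $P$ along any curve is the intersection multiplicity of the curve with a fixed exceptional divisor $\Gamma$.

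$\bullet$ On some component $E_1$ of $\Gamma$, every algebraic curve through a general point has negative intersection number with $\Gamma$.

$\bullet$ If the leading form of $P$ along $E_1$ had a degenerate Hessian, it would be the real part of a rational function on some algebraic curve. The negativity gives a point at infinity of this curve around which the circle means of the leading form are unbounded, and this is absurd.

Pseudoconvexity enters through Lemma~\ref{vertex}. We do not know whether Theorem~\ref{thmB} has a version without it.

\medskip
The paper is arranged as follows.

Section~\ref{sec2} fixes the coordinates and describes the leading terms that pseudoconvexity allows.

Section~\ref{sec3} builds the divisor $\Gamma$ and selects the component $E_1$.

Section~\ref{sec4} shows that the leading form along $E_1$ is non-degenerate and deduces the three theorems.

Section~\ref{sec5} contains the examples, among them those which give equality in Theorem~\ref{thmB}.

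Section~\ref{sec6} proves Corollary~\ref{corW} and a sharp bound for the branching of holomorphic maps.

\section{Plurisubharmonic leading terms.}\label{sec2}

Until the end of Section~\ref{sec4} we fix $p$, $H$ and $t$ as in Theorem~\ref{thmA}, and an integer $N\ge t$. We set $m:=n-1$ and $d:=n-q$.

\subsection{Choice of coordinates.}

A change of holomorphic coordinates or of defining function multiplies each $\lambda_j$, and the distance to $p$, by factors bounded above and below. After an affine change we may thus assume that $p=0$ and
\[
r(z,w)=\re w+\varphi(z,\im w),\qquad z\in\C^m,\quad \varphi(0)=0,\quad d\varphi(0)=0.
\]
Set $\psi(z):=\varphi(z,0)$. A monomial $z^\alpha\bar z^\beta$ is \emph{pure} if $\alpha=0$ or $\beta=0$. If the pure terms of lowest degree $j$ in $\psi$ are $\re h(z)$, then taking $w+h(z)$ as the new $w$ replaces $\psi$ by $\psi-\re h+O(|z|^{j+1})$. So, after a polynomial automorphism of $\C^n$,
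\[
\psi=P+O(|z|^{N+1}),
\]
where $P$ is a real polynomial of degree at most $N$ without pure terms.

Now $H$ is an algebraic manifold of dimension $d+1$. We choose an irreducible algebraic variety $Z\subset\C^m$ of dimension $d$ with $0\in Z$ and $Z\times\{0\}\subset H$. If $q=1$, then $Z=\C^m$. For a curve $\gamma$ in $Z$ through $0$ we have $r(\gamma,0)=\psi\circ\gamma$, and $(\psi-P)\circ\gamma$ has order greater than $t\ord\gamma$. Hence
\begin{equation}\label{type}
\ord(P\circ\gamma)\le t\ord\gamma\qquad\text{for every curve $\gamma$ in $Z$ through $0$.}
\end{equation}
In particular $t\ge2$, and $P\not\equiv0$ on $Z$.

The fields $L_j:=\partial_{z_j}-(r_{z_j}/r_w)\partial_w$ form a frame of $T^{1,0}M$. At the point $(z,-\psi(z))\in M$ we have $r_{z_j}=\psi_{z_j}$. So the Levi form at this point, evaluated on $\sum v_jL_j$, is
\begin{equation}\label{levi}
\Lambda_z(v)=\sum_{j,k}\psi_{z_j\bar z_k}v_j\bar v_k+2\re\big(\partial\psi(v)\,\overline{\omega(v)}\big)\ \ge0,
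\end{equation}
where $\omega=\sum\omega_jdz_j$ has the smooth coefficients
$\omega_j:=-r_{z_j\bar w}/r_{\bar w}+\psi_{z_j}r_{w\bar w}/(2|r_w|^2)$.

\subsection{A scaling lemma.}

The function $\psi$ need not be plurisubharmonic, but its scaling limits are. We identify $\partial\bar\partial S$ with the complex Hessian of $S$.

\begin{Lmm}\label{scale}
Let $U\subset\C^e$ be open and let $\sigma_\epsilon:U\to\C^m$ be holomorphic maps with $\sigma_\epsilon=O(\epsilon^\mu)$ locally uniformly as $\epsilon\to0^+$, where $\mu>0$. Suppose that $k\le t\mu$ and that $\epsilon^{-k}P\circ\sigma_\epsilon\to S$ in $\mathcal C^2_{loc}(U)$. Then $\epsilon^{-k}\sigma_\epsilon^*\Lambda\to\partial\bar\partial S$ locally uniformly. In particular $S$ is plurisubharmonic.
\end{Lmm}

\begin{Prf}
By the Cauchy estimates the derivatives of $\sigma_\epsilon$ are also $O(\epsilon^\mu)$. So $(\psi-P)\circ\sigma_\epsilon=O(\epsilon^{(N+1)\mu})=o(\epsilon^k)$ in $\mathcal C^2_{loc}$, and $S_\epsilon:=\epsilon^{-k}\psi\circ\sigma_\epsilon$ tends to $S$ in $\mathcal C^2_{loc}$. By (\ref{levi}),
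\[
\epsilon^{-k}\sigma_\epsilon^*\Lambda=\partial\bar\partial S_\epsilon+2\re\big(\partial S_\epsilon\otimes\overline{\sigma_\epsilon^*\omega}\big),
\]
and $\sigma_\epsilon^*\omega=O(\epsilon^\mu)$.
\end{Prf}

\subsection{Vertices.}

Multi-indices are ordered componentwise.

\begin{Dfnt}
Let $\sigma:(\C^e,0)\to(Z,0)$ be a holomorphic germ and write $P\circ\sigma=\sum c_{\alpha\beta}x^\alpha\bar x^\beta$. We say that $P\circ\sigma$ has \textbf{vertex} $K\in\N^e$ if $c_{\alpha\beta}=0$ unless $\alpha+\beta\ge K$, and if the \textbf{vertex polynomial}
\[
S:=\sum_{\alpha+\beta=K}c_{\alpha\beta}x^\alpha\bar x^\beta
\]
is not zero.
\end{Dfnt}

A vertex can be detected on monomial curves.

\begin{Lmm}\label{detect}
Suppose that, for all $c\in(\C^*)^e$ and all positive integers $a_1,\dots,a_e$, the function $\xi\mapsto P\circ\sigma(c_1\xi^{a_1},\dots,c_e\xi^{a_e})$ has order $K\cdot a$. Then $P\circ\sigma$ has vertex $K$.
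\end{Lmm}

\begin{Prf}
Fix $a$. The terms of $P\circ\sigma$ for which $(\alpha+\beta)\cdot a$ is minimal form a non-zero polynomial. Choosing $c\in(\C^*)^e$ outside its zero set, we get
\[
\min\{(\alpha+\beta)\cdot a:\ c_{\alpha\beta}\ne0\}=K\cdot a.
\]
Letting one $a_j$ go to infinity, the others being fixed, gives $\alpha_j+\beta_j\ge K_j$ whenever $c_{\alpha\beta}\neq0$. Then $a=(1,\dots,1)$ gives a term with $\alpha+\beta=K$.
\end{Prf}

The next lemma says that a vertex polynomial is a function of a single monomial. For plurisubharmonic polynomials in two variables this phenomenon is due to Bharali and Stens\o nes \cite{BS}. The positivity of the middle coefficient along a curve is in \cite{DA93}.

\begin{Lmm}\label{vertex}
If $P\circ\sigma$ has vertex $K$, then $K\ne0$ and
\begin{equation}\label{S}
S(x)=\sum_{\theta}c_\theta\,x^{\theta K}\bar x^{(1-\theta)K},
\end{equation}
where $\theta$ runs over the numbers in $(0,1)$ with $\theta K\in\N^e$. Moreover $\theta=1/2$ occurs, and $c_{1/2}>0$.
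\end{Lmm}

\begin{Prf}
Let $\mu:=\ord\sigma$. Applying (\ref{type}) to the restriction of $\sigma$ to a generic line gives $|K|\le t\mu$. Since $\epsilon^{-|K|}P(\sigma(\epsilon x))\to S(x)$ smoothly on every ball, Lemma~\ref{scale} shows that $S$ is plurisubharmonic on $\C^e$. Since $P$ has no pure terms and $\sigma(0)=0$, every term of $S$ has $\alpha\ne0$ and $\beta\ne0$.

Take $b\in\R^e$ with $K\cdot b=0$, and $x\in\C^e$. The function
\[
\zeta\longmapsto S(e^{b_1\zeta}x_1,\dots,e^{b_e\zeta}x_e)=\sum_{\alpha+\beta=K}c_{\alpha\beta}x^\alpha\bar x^\beta\exp\big(i(\alpha-\beta)\cdot b\,\im\zeta\big)
\]
is subharmonic and bounded on $\C$, hence constant. Differentiating in $\im\zeta$ at $0$, and letting $x$ vary, we get $(\alpha-\beta)\cdot b=0$ for every term of $S$. So $\alpha-\beta$ is a multiple of $K$, which is (\ref{S}).

Finally $S(\zeta,\dots,\zeta)=\sum c_\theta\zeta^{\theta|K|}\bar\zeta^{(1-\theta)|K|}$ is subharmonic and not harmonic. Its Laplacian is homogeneous, so it has a positive mean on the unit circle. Only $\theta=1/2$ contributes to this mean, hence $c_{1/2}>0$.
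\end{Prf}

We shall use this through circle means. The fact that poles are allowed in the next statement will be essential.

\begin{Lmm}\label{mean}
Let $S$ be as in (\ref{S}). Let $x_1(\zeta),\dots,x_e(\zeta)$ be meromorphic germs at $0$ such that $x(\zeta)^K=c\zeta^\kappa(1+O(\zeta))$, with $c\ne0$ and $\kappa\ne0$. Then, as $\rho\to0$,
\[
\frac1{2\pi}\int_0^{2\pi}S(x(\rho e^{i\vartheta}))\,d\vartheta=\big(c_{1/2}|c|+o(1)\big)\rho^\kappa.
\]
\end{Lmm}

\begin{Prf}
The germs $x^{\theta K}$ and $x^{(1-\theta)K}$ have the integer orders $\theta\kappa$ and $(1-\theta)\kappa$. So the term of index $\theta$ is a constant times $\rho^\kappa e^{i(2\theta-1)\kappa\vartheta}(1+O(\rho))$. For $\theta\ne1/2$ the frequency $(2\theta-1)\kappa$ is a non-zero integer. For $\theta=1/2$ the term is $c_{1/2}|x^K|$.
\end{Prf}

\section{The divisor of contact.}\label{sec3}

\subsection{Models.}

\begin{Dfnt}
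A \textbf{model} is a projective birational morphism $\pi:X\to Z$, with $X$ smooth and irreducible, such that the set $E:=\pi^{-1}(0)$ is a divisor with simple normal crossings. A \textbf{test curve} is a curve in $X$ through a point of $E$ which is not contained in $E$.
\end{Dfnt}

We regard functions on $Z$ as functions on $X$. By (\ref{type}), $P$ has finite order along every test curve.

We use Hironaka's theorem \cite{Hir} in the following form. Given finitely many models and non-zero regular functions $g_1,\dots,g_s$ on $Z$, there is a model dominating the given ones on which $E\cup\{g_1\cdots g_s=0\}$ has simple normal crossings and each ideal $(g_i,g_j)$ is locally principal. At every point of such a model the $g_i$ are monomials times units in suitable holomorphic coordinates, and they are totally ordered by divisibility. In particular the models, up to isomorphism, form a directed set.

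Let $V$ be the finite-dimensional space of restrictions to $Z$ of the holomorphic polynomials of degree at most $N$ which vanish at $0$. For any basis $(f_a)$ of $V$ we have on $Z$
\begin{equation}\label{herm}
P=\sum_{a,b}p_{ab}f_a\bar f_b,
\end{equation}
where $(p_{ab})$ is a non-zero Hermitian matrix.

\subsection{Construction of the divisor.}

\begin{Prps}\label{divisor}
There are a model $X$ and a divisor $\Gamma=\sum k_iE_i$, where the $E_i$ are the components of $E$ and the $k_i$ are positive integers, such that
\[
\ord(P\circ\gamma)=\ord_0\gamma^*\Gamma\qquad\text{for every test curve }\gamma.
\]
\end{Prps}

The passage from local to global below is Zariski's compactness argument. See \cite{BFJ} for the use of the system of all models in pluripotential theory.

\begin{Prf}
Call a point $o\in E$ \emph{good} if there are a neighbourhood $U$ of $o$ and $g\in\OO(U)$ such that $\ord(P\circ\gamma)=\ord(g\circ\gamma)$ for all test curves in $U$. The set $B_X$ of points of $E$ which are not good is compact in the usual topology. If $X'$ dominates $X$, the points above a good point are good, so $B_{X'}$ is mapped into $B_X$.

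We claim that some $B_X$ is empty. If not, the inverse limit of these non-empty compact Hausdorff spaces is non-empty, and there is a compatible family of points $o_X\in B_X$.

\smallskip
\emph{An adapted basis.} For non-zero $f,g\in V$, write $f\prec g$ if, on some model, $g/f$ is regular and vanishes at $o_X$. Write $f\sim g$ if, on some model, $g/f$ is a unit at $o_X$. These properties persist on higher models, and by Hironaka's theorem exactly one of $f\prec g$, $f\sim g$, $g\prec f$ holds. If $f\sim g$ and $c:=(g/f)(o_X)$, then $g-cf=0$ or $f\prec g-cf$.

The elements of a chain $f_1\prec\dots\prec f_s$ are linearly independent. Take a chain of maximal length. It spans $V$. Indeed, suppose that $g$ lies outside its span. As long as $g\sim f_a$ for some $a$, replace $g$ by $g-cf_a$ as above. The index $a$ increases at each step, so we end with an element equivalent to no $f_a$, and this element lengthens the chain.

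\smallskip
\emph{A vertex at $o_X$.} Write (\ref{herm}) in this basis. Choose a model $X$ and coordinates $x$ centred at $o_X$ such that $E$ is a union of coordinate hyperplanes, each $f_a$ is $x^{\alpha_a}$ times a unit, and the products $f_af_b$ are totally ordered by divisibility. The $\alpha_a$ are distinct, because no two $f_a$ are equivalent. Let $K$ be the smallest of the $\alpha_a+\alpha_b$ with $p_{ab}\ne0$. Distinct pairs $(a,b)$ give distinct monomials $x^{\alpha_a}\bar x^{\alpha_b}$. Hence $P$ has vertex $K$ at $o_X$, and
\begin{equation}\label{local}
P=S+O(|x|\,|x^K|),
\end{equation}
with $S$ as in Lemma~\ref{vertex}.

The monomial $x^K$ vanishes on $E$, since it is some $f_af_b$ times a unit. Conversely, if $K_j>0$ then $\{x_j=0\}\subset E$, for otherwise this hyperplane would contain a test curve on which $P\equiv0$. So along any test curve $\gamma$ near $o_X$ we have $x^K=c\zeta^\kappa(1+O(\zeta))$ with $c\ne0$ and $0<\kappa<\infty$. Take $U$ so small that the error in (\ref{local}) is at most $c_{1/2}|x^K|/2$ on $U$. If $\gamma$ is in $U$, then $P\circ\gamma=O(|\zeta|^\kappa)$ and, by Lemma~\ref{mean}, the mean of $P\circ\gamma$ on $|\zeta|=\rho$ is at least $(c_{1/2}|c|/2+o(1))\rho^\kappa$. Thus $\ord(P\circ\gamma)=\kappa$. So $o_X$ is good, with $g=x^K$. This contradiction proves the claim.

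\smallskip
\emph{Gluing.} Take a model on which all the points of $E$ are good. The germ of $\{g=0\}$ at $o$ is contained in $E$, since otherwise it would contain a test curve. So $g$ is a unit times a monomial in local equations of the $E_i$. The exponent of $E_i$ is the order of $P$ along the curves transverse to $E_i$ at nearby points lying on no other component. It is therefore positive, independent of $g$, and locally constant on the connected set $E_i$. We call it $k_i$.
\end{Prf}

We keep this model from now on.

\subsection{Choice of a component.}

The following is the usual argument for the negativity lemma of birational geometry; compare \cite[Lemma 3.39]{KM}.

\begin{Lmm}\label{neg}
There are a component of $E$, say $E_1$, and a proper algebraic subset $\Sigma\subset E_1$, containing the intersections of $E_1$ with the other components, such that $\Gamma\cdot C<0$ for every irreducible projective curve $C\subset E_1$ not contained in $\Sigma$.
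\end{Lmm}

\begin{Prf}
A projective birational morphism onto $Z$ is the blow-up of an ideal \cite[Theorem II.7.17]{Har}. So there is an effective divisor $A$ on $X$ such that $-A$ is $\pi$-ample. Then $A\cdot C<0$ for every projective curve $C\subset E$. Adding to $A$ the divisor of a non-zero element of $V$ does not change these numbers, and puts all the $E_i$ in the support of $A$.

Let $c>0$ be the smallest number such that $cA-\Gamma$ is effective. Some component $E_1$ has coefficient zero in $cA-\Gamma$. Let $\Sigma$ be the trace on $E_1$ of the support of $cA-\Gamma$ and of the other $E_i$. If $C\not\subset\Sigma$, then $(cA-\Gamma)\cdot C\ge0$, so $\Gamma\cdot C\le cA\cdot C<0$.
\end{Prf}

When $d=1$, the component $E_1$ is a point and $\Sigma$ is empty.

\section{The leading form along a component.}\label{sec4}

\subsection{Definition of the leading form.}

Set $k:=k_1$. Let $\NB$ be the total space of the normal bundle $\OO(E_1)|_{E_1}$. It is a connected algebraic manifold of dimension $d$. Near a point of $E_1$ take coordinates $(x_1,x')$, centred at this point, in which $E_1=\{x_1=0\}$ and $\Gamma$ is the divisor of a monomial. They give coordinates $(u,x')$ on $\NB$, the normal vector being $u\,\partial/\partial x_1$.

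By Proposition~\ref{divisor} and Lemma~\ref{detect}, $P$ has a vertex in these coordinates, with first entry $k$. So the limit
\begin{equation}\label{Psi}
\Psi(u,x'):=\lim_{\epsilon\to0^+}\epsilon^{-k}P(\pi(\epsilon u,x'))
\end{equation}
exists in $\mathcal C^\infty_{loc}$ and is not identically zero. It is the part of $P$ of degree $k$ in $(x_1,\bar x_1)$.

\begin{Lmm}\label{alg}
There are a regular map $G:\NB\to\C^s$ and a Hermitian form $B$ on $\C^s$, possibly indefinite, such that $\Psi=B(G,G)$ in every chart. In particular $\Psi$ is a real analytic function on $\NB$.
\end{Lmm}

\begin{Prf}
Choose a basis $(f_a)$ of $V$ compatible with the filtration by the order of vanishing along $E_1$, and let $o_a$ be the order of $f_a$. The limit $G_a:=\lim\epsilon^{-o_a}f_a(\pi(\epsilon u,x'))$ is the section of $\OO(-o_aE_1)|_{E_1}$ induced by $f_a$, seen as a regular function on $\NB$. By the choice of the basis the $G_a$ are linearly independent. Hence so are the products $G_a\bar G_b$, on any open set.

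Write (\ref{herm}) in this basis and let $k_0$ be the least $o_a+o_b$ with $p_{ab}\ne0$. Then
\[
\epsilon^{-k_0}P(\pi(\epsilon u,x'))\longrightarrow\sum_{o_a+o_b=k_0}p_{ab}G_a\bar G_b\not\equiv0.
\]
Comparing with (\ref{Psi}), we see that $k_0=k$ and that this sum is $\Psi$.
\end{Prf}

\subsection{Non-degeneracy.}

The polarization in the next lemma is the device used for real analytic boundaries in \cite{DF,DA82}.

\begin{Lmm}\label{leaf}
Suppose that $\det\partial\bar\partial\Psi\equiv0$. Then there are an irreducible algebraic curve $Y\subset\NB$ and a regular function $g$ on $\NB$ such that $\Psi=\re g$ on $Y$, and such that $Y$ contains a non-zero vector $\xi_0$ above a point of $E_1\setminus\Sigma$.
\end{Lmm}

\begin{Prf}
The rank of $\partial\bar\partial\Psi$ is maximal, and less than $d$, on a dense open set. Choose $\xi_0$ in this set, off the zero section and not above $\Sigma$. The kernel of a closed real $(1,1)$ form of constant rank is an integrable distribution of complex subspaces, so its leaves are complex manifolds \cite{BK}. Hence there is a curve $\gamma$ through $\xi_0$ such that $\Psi\circ\gamma$ is harmonic.

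Set $G_0:=G(\xi_0)$ and $h:=G\circ\gamma-G_0$. We have $B(h'(\zeta),h'(\zeta))\equiv0$. Identifying the coefficients of $\zeta^i\bar\zeta^j$, we see that $B$ vanishes identically on the span $I$ of the Taylor coefficients of $h$. The algebraic set $\{\xi\in\NB:G(\xi)-G_0\in I\}$ contains the image of $\gamma$, so it contains an irreducible algebraic curve $Y$ through $\xi_0$. On this set
\[
\Psi=B(G_0,G_0)+2\re B(G-G_0,G_0),
\]
which is the real part of a regular function.
\end{Prf}

\begin{Prps}\label{nondeg}
The form $\partial\bar\partial\Psi$ is non-degenerate on a dense open subset of $\NB$.
\end{Prps}

\begin{Prf}
If not, then $\det\partial\bar\partial\Psi\equiv0$ by analyticity, and we take $Y$ and $g$ from Lemma~\ref{leaf}. Let $\hat Y$ be the smooth projective curve birational to $Y$. Since $E_1$ is projective, the projection $\NB\to E_1$ induces a morphism $\phi:\hat Y\to E_1$. The inclusion $Y\subset\NB$ defines a rational section $s\not\equiv0$ of $\phi^*\OO(E_1)$. The image of $\phi$ is not contained in the support of $\Gamma':=\Gamma-kE_1$. So we may set
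\[
\kappa_y:=k\ord_y s+\ord_y\phi^*\Gamma',\qquad y\in\hat Y.
\]

\emph{Some $\kappa_y$ is negative.} If $\phi$ is not constant, Lemma~\ref{neg} gives
\[
\sum_y\kappa_y=\deg\phi^*\OO(\Gamma)<0.
\]
If $\phi$ is constant, then $Y$ is a fibre of $\NB$, the section $s$ has a pole, and $\phi^*\Gamma'=0$. In both cases we can fix $y$ with $\kappa_y<0$.

\smallskip
\emph{The circle means around $y$.} Let $\zeta$ be a coordinate centred at $y$, and $(x_1,x')$ coordinates as above centred at $\phi(y)$. Write $\phi(\zeta)=(0,x'(\zeta))$ and $s=u(\zeta)\,\partial/\partial x_1$, with $u$ meromorphic. Set $k':=\ord_y\phi^*\Gamma'$. Consider the germ in two independent variables
\[
\sigma:(\C^2,0)\to(Z,0),\qquad\sigma(u,\zeta):=\pi(u,x'(\zeta)).
\]
For $c_1,c_2\ne0$ and positive integers $a_1,a_2$, the map $\xi\mapsto(c_1\xi^{a_1},x'(c_2\xi^{a_2}))$ is a test curve which meets $\Gamma$ with multiplicity $ka_1+k'a_2$. By Proposition~\ref{divisor} and Lemma~\ref{detect}, $P\circ\sigma$ has vertex $(k,k')$. Let $S$ be its vertex polynomial.

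The function $\Psi(u,x'(\zeta))$ is the part of $P\circ\sigma$ of degree $k$ in $(u,\bar u)$. Therefore
\[
\Psi(u,x'(\zeta))=S(u,\zeta)+O(|u|^k|\zeta|^{k'+1}),
\]
and by homogeneity this holds for \emph{all} $u\in\C$. Now put $u=u(\zeta)$. The germ $u(\zeta)^k\zeta^{k'}$ has order $\kappa_y\neq0$, and the error term is $O(|\zeta|^{\kappa_y+1})$. By Lemmas~\ref{vertex} and~\ref{mean}, the mean of $\Psi(u(\zeta),x'(\zeta))$ on $|\zeta|=\rho$ is $(c+o(1))\rho^{\kappa_y}$ with $c>0$. So it tends to $+\infty$ as $\rho\to0$.

But this function is $\re g$, and $g$ is meromorphic at $y$. Its mean on small circles is the real part of the constant term in the Laurent series of $g$, which does not depend on $\rho$. This is a contradiction.
\end{Prf}

\subsection{The estimates.}

\begin{Prf}[Proof of Theorem~\ref{thmA}]
Let $\mu\ge1$ be the least order of vanishing of $z_1,\dots,z_m$ along $E_1$. Applying (\ref{type}) and Proposition~\ref{divisor} to a curve transverse to $E_1$ at a general point gives $k\le t\mu$. In a chart, set
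\[
\sigma_\epsilon(u,x'):=\pi(\epsilon u,x').
\]
Then $\epsilon^{-\mu}\sigma_\epsilon$ converges locally uniformly to a holomorphic map $\hat\sigma\not\equiv0$. By (\ref{Psi}) and Lemma~\ref{scale},
\begin{equation}\label{conv}
\epsilon^{-k}\sigma_\epsilon^*\Lambda\longrightarrow\partial\bar\partial\Psi\ge0.
\end{equation}
By Proposition~\ref{nondeg} we can fix a point $\xi$ where $\partial\bar\partial\Psi$ is positive definite and $\hat\sigma(\xi)\ne0$. Set
\[
z(\epsilon):=\sigma_\epsilon(\xi),\qquad x(\epsilon):=\big(z(\epsilon),-\psi(z(\epsilon))\big)\in M.
\]
This arc is smooth, and $|x(\epsilon)|$ is comparable to $\epsilon^\mu$. For small $\epsilon>0$ and $v\in\C^d$, the vector $v':=d\sigma_\epsilon(\xi)v$ satisfies
\[
\Lambda_{z(\epsilon)}(v')\ge c\,\epsilon^k|v|^2,\qquad|v'|\le C\epsilon^\mu|v|.
\]
So $d\sigma_\epsilon(\xi)$ is injective and, on its image,
\[
\Lambda_{z(\epsilon)}(v')\ge c'\epsilon^{k-2\mu}|v'|^2\ge c'\epsilon^{\mu(t-2)}|v'|^2.
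\]
This image has dimension $d=n-q$. By the min-max principle the $d$-th largest eigenvalue of the Levi form at $x(\epsilon)$, which is $\lambda_q$, is at least $c''|x(\epsilon)|^{t-2}$.
\end{Prf}

\begin{Prf}[Proof of Theorem~\ref{thmB}]
Take any $H$ of dimension $n-q+1$ with $t=\Delta(H,p)<\infty$. The $\ell$ largest eigenvalues are bounded below near $p$. Hence, along the arc of Theorem~\ref{thmA},
\begin{equation}\label{detarc}
\D_q\ge\lambda_q\cdots\lambda_{n-1}\ge c\,|x(\epsilon)-p|^{(n-q-\ell)(t-2)}.
\end{equation}
So $\ord_p\D_q\le(n-q-\ell)(t-2)$, and we take the infimum over $H$. The cases of equality are given in Section~\ref{sharp}.
\end{Prf}

\begin{Prf}[Proof of Theorem~\ref{thmC}]
Here $Z=\C^m$. Let $P_b$, of degree $b$, be the lowest homogeneous part of $P$. It has no pure terms, so $b$ is the Bloom--Graham type of $p$ \cite{BG}.

(i) Use $z$ and $s:=\im w$ as coordinates on $M$, with weights $1$ and $b$. Our arc lies in $\{s=0\}$. So, by (\ref{detarc}), the Taylor series of $\D$ has a non-zero part $f$ of lowest weight $\nu$, with $\nu\le(m-\ell)(t-2)$. In these coordinates
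\[
L_j=\partial_{z_j}-\frac{\varphi_{z_j}}{i+\varphi_s}\,\partial_s=L_j^0+R_j,\qquad L_j^0:=\partial_{z_j}+i\,\frac{\partial P_b}{\partial z_j}\,\partial_s.
\]
The field $L_j^0$ is homogeneous of weight $-1$, and $R_j$ does not lower the weighted order. We have $[L_j^0,\bar L_k^0]=-2i(P_b)_{z_j\bar z_k}\partial_s$, and $P_b$ is not pluriharmonic. So a polynomial annihilated by all the $L_j^0$ and $\bar L_j^0$ is constant. By induction on the weight, some word of length $\nu$ in these fields sends $f$ to a non-zero constant. The same word in the $L_j$ and $\bar L_j$, applied to $\D$, takes this value at $p$.

(ii) Suppose that $\ord_p\D=m(t-2)$. Taking determinants in (\ref{conv}) at $\xi$ gives
\[
\epsilon^{mk}\le C\,\epsilon^{\mu m(t-2)}|\det d\sigma_\epsilon(\xi)|^2=C\,\epsilon^{\mu mt}\big(|\det d\hat\sigma(\xi)|^2+o(1)\big).
\]
Since $k\le t\mu$, this forces $k=t\mu$ and $\det d\hat\sigma(\xi)\ne0$. Then $\epsilon^{-b\mu}P\circ\sigma_\epsilon\to P_b\circ\hat\sigma\not\equiv0$. Comparing with (\ref{Psi}) gives $k=b\mu$, hence $b=t$.
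\end{Prf}

\section{Examples.}\label{sec5}

In the first two examples $p=0$ and $r=\re w+\sum|f_j(z)|^2$, with $f_j$ holomorphic and $f_j(0)=0$. Pure and mixed terms cannot cancel, so along a curve $\gamma=(z,w)$ through $0$ we have
\begin{equation}\label{sos}
\ord(r\circ\gamma)=\min\big(\ord w,\ 2\min_j\ord f_j(z)\big).
\end{equation}

\subsection{The bounds are attained.}\label{sharp}

Let $t\ge4$ be even, let $\ell<n-q$, and take
\begin{equation}\label{egg}
r=\re w+\sum_{j\le\ell}|z_j|^2+\sum_{j>\ell}|z_j|^t.
\end{equation}
By (\ref{sos}), $\Delta_q(0)\le\Delta_1(0)\le t$. Any subspace of dimension $n-q+1\ge\ell+2$ contains a line in $\{w=z_1=\dots=z_\ell=0\}$, and $r$ has order $t$ on this line. So $\Delta_q(0)=t$. In the frame $(L_j)$ the Levi matrix is diagonal, with $\ell$ entries equal to $1$ and the others equal to $(t/2)^2|z_j|^{t-2}$. Hence $\ord_0\D_q=(n-q-\ell)(t-2)$.

\subsection{The largest type is needed in more than one factor.}

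One could hope for the stronger inequality $\ord_p\D\le\sum_q(\Delta_q(p)-2)$. It is false, so the arcs of Theorem~\ref{thmA} for different $q$ cannot always be the same. In $\C^3$ take, for an integer $\nu\ge3$,
\[
f_1=z_1^2+z_2^\nu,\qquad f_2=2z_1^3+3z_1z_2^\nu=2z_1f_1+z_1z_2^\nu.
\]
The Jacobian of $(f_1,f_2)$ is $-3\nu z_2^{2\nu-1}$, so $\ord_0\D=4\nu-2$.

Along a curve $z(\zeta)$, let $a_j$ be the order of $z_j$. If $2a_1\ne\nu a_2$, then $f_1$ has order at most $\nu\min(a_1,a_2)$. If $2a_1=\nu a_2$, then $a_2<a_1$ and $z_1z_2^\nu$ has order $3\nu a_2/2$. By (\ref{sos}), $\Delta_1(0)\le3\nu$, with equality on a branch of $\{f_1=0\}$. The $f_j$ have order at least $2$, and the plane $\{z_2=0\}$ gives $\Delta_2(0)=4$. Therefore
\[
(\Delta_1(0)-2)+(\Delta_2(0)-2)=3\nu<4\nu-2=\ord_0\D.
\]

\subsection{A large weakly pseudoconvex set.}

The convex hypersurface $\re w+(\re z_1)^4+\sum_{j\ge2}|z_j|^2=0$ has type at most $4$. Its Levi determinant vanishes exactly where $\re z_1=0$, on a manifold of dimension $2n-2$. So the local estimates which give (i) and (ii) of Corollary~\ref{corW} hold in no smaller dimension.

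\section{Applications.}\label{sec6}

\subsection{The weakly pseudoconvex set.}

The idea of bounding the Minkowski dimension of $W$ through the non-flatness of $\D$ is in \cite{Amar}. The estimates on zero sets used here are of a classical kind \cite{Yom,Bar}, and we include their short proofs.

\begin{Lmm}\label{onevar}
Let $f$ be real and smooth on $[-R,R]$, with $|f^{(\tau)}|\ge c$, $\tau\ge1$. If none of $f,f',\dots,f^{(\tau-1)}$ vanishes there, then $|f(0)|\ge c(R/\tau)^\tau$.
\end{Lmm}

\begin{Prf}
If $|f^{(j+1)}|\ge A$ on an interval where $f^{(j)}$ has no zero, then $|f^{(j)}|\ge AR/\tau$ at the points at distance at least $R/\tau$ from both ends. We apply this $\tau$ times.
\end{Prf}

\begin{Prf}[Proof of Corollary~\ref{corW}]
By compactness we may work near a point $p\in W$. By Theorem~\ref{thmB}, $\tau:=\ord_p\D\le(n-1)(t-2)$. Set $e:=2n-1$. The lowest homogeneous part of $\D$ is non-zero on each vector of some basis. So there are coordinates $y_1,\dots,y_e$ on $\partial\Omega$ such that $|\partial_j^\tau\D|\ge c>0$ for all $j$, on a neighbourhood of a closed cube $Q$ centred at $p$.

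(i) The set $W\cap Q$ is contained in the union of the smooth hypersurfaces $\{\partial_1^j\D=0,\ \partial_1^{j+1}\D\ne0\}$, $0\le j<\tau$. By Rolle's theorem it meets each line parallel to an axis in at most $\tau$ points. The moduli of the components of a unit normal have sum at least $1$. So the area formula, applied to the $e$ coordinate projections, gives
\[
\mathcal H^{e-1}(W\cap Q)\le e\,\tau\,(\text{side of }Q)^{e-1}.
\]

(ii) Fix an integer $s>\tau$. For small $\eta$, cut $Q$ into cubes of side comparable to $h:=\eta^{\tau/s}$. On the double of such a cube, the Taylor polynomial $T$ of $\D$ of degree $s-1$ at the centre satisfies $|T-\D|\le C\eta^\tau$ and $|\partial_1^\tau T|\ge c/2$. By Lemma~\ref{onevar}, each point of $W$ in the cube lies within $C'\eta$ of a zero of one of the non-zero polynomials $\partial_1^jT$, $j<\tau$.

In a ball of radius $h\ge\eta$ in $\R^e$, the $\eta$-neighbourhood of the zero set of a non-zero polynomial of degree at most $s$ has volume at most $C(e,s)\,\eta h^{e-1}$ \cite{Won}. Adding over the $O(h^{-e})$ cubes, the $\eta$-neighbourhood of $W\cap Q$ has volume $O(\eta^{1-\tau/s})$. Since $s$ is arbitrary, we get (ii).

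(iii) On a segment of $Q$ parallel to the first axis, the functions $\partial_1^j\D$, $j<\tau$, have at most $\tau^2$ zeros in all. By Lemma~\ref{onevar}, the points where $\D<\eta$ lie within $C\eta^{1/\tau}$ of these zeros or of the ends of the segment. So $\{\D<\eta\}\cap Q$ has volume $O(\eta^{1/\tau})$, and $\D^{-\delta}$ is integrable on $Q$ when $\delta\tau<1$.
\end{Prf}

\subsection{Branching of holomorphic maps.}

The order of $\D$ controls the branching of proper maps, as in the work of Bedford and Bell \cite{BB}. Theorem~\ref{thmB} makes this control optimal.

\begin{Crll}
Let $p\in M$ be a point of type $t<\infty$ where the Levi form has rank $\ell$. Let $F$ be a map to $\C^n$, holomorphic on one side of $M$ near $p$ and smooth up to $M$. Suppose that $r'\circ F=a\,r$, where $r'$ is a defining function of a smooth hypersurface and $a$ is smooth with $a(p)\ne0$. Then
\[
\ord_p\big(\det F'|_M\big)\le\tfrac12(n-1-\ell)(t-2),
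\]
and this bound is attained for every even $t$.
\end{Crll}

\begin{Prf}
Let $J(r):=-\det\begin{pmatrix}r&r_{\bar z_k}\\ r_{z_j}&r_{z_j\bar z_k}\end{pmatrix}$, where $j,k$ run over all $n$ coordinates. On $M$ it equals $\D$ times a smooth positive function. The chain rule and row and column operations give, on $M$,
\[
|\det F'|^2\,J(r')\circ F=J(r'\circ F)=a^{n+1}J(r).
\]
So $2\ord_p(\det F'|_M)\le\ord_p\D$, and we apply Theorem~\ref{thmB}. Equality holds for the map $(z_1,\dots,z_\ell,z_{\ell+1}^{t/2},\dots,z_{n-1}^{t/2},w)$ from the hypersurface (\ref{egg}) to $\{\re w+|z|^2=0\}$.
\end{Prf}

\begin{thebibliography}{99}

\bibitem{Amar} E.~Amar. Almost strictly pseudo-convex domains. Examples and application. arXiv:0906.1956.

\bibitem{Bar} C.~B\"ar. Zero sets of solutions to semilinear elliptic systems of first order. \emph{Invent. Math.}, 138:183--202, 1999.

\bibitem{BB} E.~Bedford and S.~Bell. Proper self maps of weakly pseudoconvex domains. \emph{Math. Ann.}, 261:47--49, 1982.

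\bibitem{BK} E.~Bedford and M.~Kalka. Foliations and complex Monge--Amp\`ere equations. \emph{Comm. Pure Appl. Math.}, 30:543--571, 1977.

\bibitem{BS} G.~Bharali and B.~Stens\o nes. Plurisubharmonic polynomials and bumping. \emph{Math. Z.}, 261:39--63, 2009.

\bibitem{BG} T.~Bloom and I.~Graham. A geometric characterization of points of type $m$ on real submanifolds of $\C^n$. \emph{J. Differential Geom.}, 12:171--182, 1977.

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson. Valuations and plurisubharmonic singularities. \emph{Publ. Res. Inst. Math. Sci.}, 44:449--494, 2008.

\bibitem{Cat} D.~Catlin. Boundary invariants of pseudoconvex domains. \emph{Ann. of Math.}, 120:529--586, 1984.

\bibitem{DA82} J.~P. D'Angelo. Real hypersurfaces, orders of contact, and applications. \emph{Ann. of Math.}, 115:615--637, 1982.

\bibitem{DA93} J.~P. D'Angelo. \emph{Several Complex Variables and the Geometry of Real Hypersurfaces}. CRC Press, 1993.

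\bibitem{DF} K.~Diederich and J.~E. Forn\ae ss. Pseudoconvex domains with real-analytic boundary. \emph{Ann. of Math.}, 107:371--384, 1978.

\bibitem{FPZ} M.~Fassina, Y.~Pan and Y.~Zhang. Constructing bounded pseudoconvex domains of finite D'Angelo type with prescribed weak loci. arXiv:2607.10785, 2026.

\bibitem{Har} R.~Hartshorne. \emph{Algebraic Geometry}. Springer, 1977.

\bibitem{Hir} H.~Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II. \emph{Ann. of Math.}, 79:109--326, 1964.

\bibitem{Kohn72} J.~J. Kohn. Boundary behavior of $\bar\partial$ on weakly pseudo-convex manifolds of dimension two. \emph{J. Differential Geom.}, 6:523--542, 1972.

\bibitem{Kohn79} J.~J. Kohn. Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions. \emph{Acta Math.}, 142:79--122, 1979.

\bibitem{KM} J.~Koll\'ar and S.~Mori. \emph{Birational Geometry of Algebraic Varieties}. Cambridge University Press, 1998.

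\bibitem{Nic} A.~C. Nicoara. Effective vanishing order of the Levi determinant. \emph{Math. Ann.}, 354:1223--1245, 2012. arXiv:1102.0356.

\bibitem{Siu} Y.-T. Siu. Effective termination of Kohn's algorithm for subelliptic multipliers. arXiv:0706.4113.

\bibitem{Won} R.~Wongkew. Volumes of tubular neighbourhoods of real algebraic varieties. \emph{Pacific J. Math.}, 159:177--184, 1993.

\bibitem{Yom} Y.~Yomdin. The set of zeroes of an ``almost polynomial'' function. \emph{Proc. Amer. Math. Soc.}, 90:538--542, 1984.

\end{thebibliography}

\end{document}
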